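\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Strong cohomological rigidity problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\qj}{\mathbf{j}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[A short proof of strong cohomological rigidity]{A short proof of strong cohomological rigidity for second Betti number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12, 57R19, 14M25}
\keywords{Toric variety, quasitoric manifold, strong cohomological rigidity, moment-angle manifold}

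\begin{abstract}
We give a short proof of the theorem of Choi and Park that non-singular complete toric varieties and quasitoric manifolds with second Betti number $2$ are strongly cohomologically rigid. The proof treats both classes at once, and uses neither their topological classification nor the automorphism groups of their cohomology rings.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{toric variety} is a normal complex variety that contains an algebraic torus as a dense open subset, in such a way that the action of the torus on itself extends to the variety. When the variety is non-singular and complete, its integral cohomology ring $H^\ast(M)$ can be read off from its fan. The \emph{cohomological rigidity problem} asks whether this ring determines the smooth manifold $M$. We are concerned with the following refinement.

\begin{problem}
Within a given class of manifolds, is each isomorphism of graded cohomology rings induced by a diffeomorphism, or at least by a homeomorphism?
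\end{problem}

For toric varieties in general the answer is no. Toric surfaces with large second Betti number $\beta_2$ have cohomology automorphisms which no diffeomorphism induces \cite{FM}. Moreover, Fu, Gong, Ivanov and Li \cite{FGIL} have recently found projective toric manifolds with isomorphic cohomology rings and different homotopy types. For $\beta_2=2$, however, Choi and Park proved the following.

\begin{theorem}[\cite{CP}]\label{thm:toric}
Let $M$ and $M'$ be non-singular complete toric varieties with $\beta_2=2$. For each graded ring isomorphism $\varphi\colon H^\ast(M)\to H^\ast(M')$ there is a diffeomorphism $F\colon M'\to M$ with $F^\ast=\varphi$.
\end{theorem}

They also treated the \emph{quasitoric manifolds} of Davis and Januszkiewicz \cite{DJ}. These are the closed $2\ell$-manifolds with a locally standard action of $(S^1)^\ell$ whose orbit space is a simple polytope.

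\begin{theorem}[\cite{CP}]\label{thm:quasitoric}
Let $M$ and $M'$ be quasitoric manifolds with $\beta_2=2$. For each graded ring isomorphism $\varphi\colon H^\ast(M)\to H^\ast(M')$ there is a homeomorphism $F\colon M'\to M$ with $F^\ast=\varphi$.
\end{theorem}

The proof in \cite{CP} starts from the classifications of Choi, Masuda and Suh \cite{CMS} and of Choi, Park and Suh \cite{CPS}, which reduce the problem to automorphisms. These are then determined and realized family by family. One family requires connected sums of weighted projective spaces at their singular points, and the four-dimensional case is quoted from earlier work such as \cite{Wall}.

The purpose of this paper is to prove both theorems directly. Each manifold in question is the quotient of a product of two spheres by a free linear action of a two-torus. Its cohomology ring is $\Z[x,y]/\langle f,g\rangle$, where $f$ and $g$ are the products of the weights on the two spheres. We show that \emph{the ideal $\langle f,g\rangle$ determines the action up to equivariant diffeomorphism}. Two pairs generating the same ideal are connected by changing one member at a time, and each such change is realized by an isomorphism of vector bundles over the sphere that is left alone. Apart from textbook facts, we quote only the description of the manifolds as quotients.

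Several ingredients come from earlier work. Lifting an isomorphism to the polynomial ring, and constructing homeomorphisms upstairs on the product of spheres, are methods of \cite{CPS} and \cite{CP}; see also \cite{Hasui} for manifolds over a cube. Our quaternionic map is in the spirit of the explicit maps used over $\Delta^n\times\Delta^1$ in \cite[Section~5]{CPS}. The fact about sums of line bundles in Section~\ref{sec:common} is \cite[Lemma~5.2]{CMS}, which we prove again. Counting the real factors of a binomial is the idea of \cite[Lemma~6.2]{CMS}; see also \cite[Lemma~3.4]{HT}. Our contribution is the reduction of the whole problem to changes of one relation, which makes the classification unnecessary.

The paper is arranged as follows. Section~\ref{sec:quotients} describes the manifolds by pairs of polynomials. Section~\ref{sec:common} compares two pairs with a common member, and Section~\ref{sec:ideal} compares any two pairs generating the same ideal. Theorems~\ref{thm:toric} and~\ref{thm:quasitoric} are deduced in Section~\ref{sec:proofs}.

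\section{Quotients of $S^{2n+1}\times S^{2m+1}$}\label{sec:quotients}

In this section we fix notation, recall how the manifolds arise as quotients, and record two elementary facts about binary forms.

Let $T=(S^1)^2$ and $L=\Hom(T,S^1)\cong\Z^2$. We write $L$ additively, denote the value of $u\in L$ at $t\in T$ by $t^u$, and let $\C_u$ be the corresponding representation. Let $R$ be the symmetric algebra of $L$, so that $R=\Z[x,y]$ for any basis $x,y$ of $L$. Elements of $L$ are called \emph{linear forms}, and degree always means polynomial degree.

\begin{definition}
A pair $(f,g)$ of elements of $R$ is \emph{admissible} if
\[
f=u_0\cdots u_n,\qquad g=v_0\cdots v_m\qquad(n,m\ge1),
\]
where $u_i,v_j$ is a basis of $L$ for every $i$ and $j$. We call the $u_i$ the \emph{factors} of $f$, and say that $f$ is a \emph{power} if they all agree up to sign. The same terms apply to $g$.
\end{definition}

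The factors are primitive, hence prime in $R$. They are therefore unique up to order and sign, and $f$ and $g$ are coprime. Put $V_f=\C_{u_0}\oplus\cdots\oplus\C_{u_n}$, and define $V_g$ likewise. Complex conjugation identifies $\C_u$ with $\C_{-u}$, so $\pm f$ determines $V_f$ as a real orthogonal representation. We may thus change the signs of $f$, $g$ and their factors at will. Denoting unit spheres by $S(\cdot)$, we set
\[
Z(f,g)=S(V_f)\times S(V_g),\qquad M(f,g)=Z(f,g)/T.
\]
A linear action with weights $u_i$ on one sphere and $v_j$ on the other is free exactly when all the groups $\ker u_i\cap\ker v_j$ are trivial, and this is the condition in the definition. In particular $M(f,g)$ is a smooth manifold. We use the following standard descriptions.

\begin{enumerate}
\item[(A)] A non-singular complete toric variety with $\beta_2=2$ is the projectivization of a sum $\mathcal O(a_0)\oplus\cdots\oplus\mathcal O(a_m)$ over $\CP^n$, with $n,m\ge1$ \cite{Kl}. It is therefore diffeomorphic to $M\bigl(x^{n+1},\prod_j(y+a_jx)\bigr)$.
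\item[(B)] The orbit polytope of a $2\ell$-dimensional quasitoric manifold with $\beta_2=2$ has $\ell+2$ facets \cite{DJ}, so it is combinatorially $\Delta^n\times\Delta^m$ with $n,m\geq1$ \cite[Chapter~6]{Gr}. The manifold is homeomorphic to the quotient of the moment-angle manifold $S^{2n+1}\times S^{2m+1}$ by a freely acting two-dimensional subtorus of $(S^1)^{n+m+2}$; see \cite[Proposition~1.8]{DJ} and \cite[Proposition~6.5]{BP}. It is therefore homeomorphic to some $M(f,g)$.
\end{enumerate}

Let $\kappa\colon R\to H^\ast(M(f,g))$ be the ring homomorphism sending $u\in L$ to the first Chern class of the line bundle $(Z(f,g)\times\C_u)/T$. The next lemma is the usual presentation of the cohomology ring.

\begin{lemma}\label{lem:cohomology}
The map $\kappa$ is surjective, and its kernel is $\langle f,g\rangle$.
\end{lemma}
\begin{proof}
We have $H^\ast(BT)=R$ and two sphere bundles
\[
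M(f,g)\simeq ET\times_T Z(f,g)\longrightarrow ET\times_T S(V_f)\longrightarrow BT,
\]
with Euler classes $g$ and $f$, respectively. Multiplication by $f$ is injective on $R$, and multiplication by $g$ is injective on $R/\langle f\rangle$. The two Gysin sequences give the assertion.
\end{proof}

\begin{lemma}\label{lem:factors}
Let $(f,g)$ be admissible.
\begin{enumerate}
\item If $f$ is not a power, then $g$ has at most two distinct factors up to sign.
\item Up to sign, at least one of $f$ and $g$ is a monomial in some basis of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $u,u'$ be independent factors of $f$. A linear form $v$ is determined by $\det(u,v)$ and $\det(u',v)$. For a factor of $g$ both numbers are $\pm1$, which leaves at most two pairs of opposite forms.

(2) This is clear if $f$ or $g$ is a power. Otherwise each has exactly two distinct factors up to sign, by (1). Take a factor $x$ of $f$ and a factor $y$ of $g$ as a basis. Up to sign, the other factors are $x+by$ for $f$ and $ax+y$ for $g$, with $ab\ne0$. Since $1-ab=\pm1$, we get $ab=2$. Hence $b=\pm1$ or $a=\pm1$, that is, the two factors of $f$ or the two factors of $g$ form a basis.
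\end{proof}

\begin{lemma}\label{lem:binomial}
Let $p,q$ be independent linear forms, let $\alpha,\beta$ be nonzero integers, and let $k\ge1$. Suppose that a product $h$ of at least two linear forms divides $\alpha p^k+\beta q^k$. Then $k$ is even, and $h$ is a real multiple of $(p-cq)(p+cq)$, where $c=|\beta/\alpha|^{1/k}$.
\end{lemma}
\begin{proof}
The roots of $\alpha s^k+\beta$ are simple, and the real ones lie in $\{c,-c\}$. Both $c$ and $-c$ can be roots only if $k$ is even.
\end{proof}

\section{Pairs with a common member}\label{sec:common}

In this section we change one relation and keep the other. The symbol $\cong_T$ stands for $T$-equivariant diffeomorphism.

\begin{proposition}\label{prop:common}
If $(f,g)$ and $(f,g')$ are admissible and generate the same ideal, then $Z(f,g)\cong_T Z(f,g')$.
\end{proposition}
\begin{proof}
The forms $g$ and $g'$ generate the same ideal of the graded ring $R/\langle f\rangle$, in which neither is a zero divisor. So they have the same degree $m+1$, each is an integer multiple of the other modulo $f$, and
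\begin{equation}\label{eq:congruence}
g'\equiv\pm g\pmod f .
\end{equation}
We may assume that $g'\ne\pm g$. Then \eqref{eq:congruence} forces $n\le m$, where $n+1=\deg f$. It is enough to find a smooth equivariant isomorphism between the real vector bundles $S(V_f)\times V_g$ and $S(V_f)\times V_{g'}$ over $S(V_f)$ which preserves lengths.

\smallskip
(I) Suppose that $f$ is a power. For a suitable basis and suitable signs,
\[
f=x^{n+1},\qquad g=\prod_{j=0}^m(y+a_jx),\qquad g'=\prod_{j=0}^m(y+a'_jx).
\]
The coefficient of $y^{m+1}$ shows that the sign in \eqref{eq:congruence} is $+$. Hence the $a_j$ and the $a_j'$ have the same elementary symmetric functions in degrees at most $n$. By Newton's identities they have the same power sums in these degrees, and so
\begin{equation}\label{eq:moments}
\sum_{j=0}^m\binom{a_j}{k}=\sum_{j=0}^m\binom{a'_j}{k}\qquad(0\le k\le n).
\end{equation}

Let $\xi=\mathcal O(1)$ be the hyperplane bundle over $\CP^n$. The homogeneous coordinates form a nowhere zero section of $\xi^{\oplus(n+1)}$. Its Koszul complex is exact, so $(\xi-1)^{n+1}=0$ in $K(\CP^n)$. Therefore
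\[
\xi^a=\sum_{k=0}^n\binom ak(\xi-1)^k\qquad\text{for every }a\in\Z .
\]
By \eqref{eq:moments}, the bundles $E=\bigoplus_j\xi^{a_j}$ and $E'=\bigoplus_j\xi^{a'_j}$ are stably isomorphic.

Since their rank $m+1$ exceeds $n$, trivial summands can be cancelled. Indeed, in a complex bundle of rank $r>n$ over $\CP^n$, any two nowhere zero sections are homotopic through such sections by general position, because $2n+1<2r$; their orthogonal complements are then isomorphic. Thus there is an isomorphism $E\to E'$, which we may take to be smooth and unitary.

Identify $T$ with $S^1\times S^1$ by $t\mapsto(t^x,t^y)$. The quotients of $S(V_f)\times V_g$ and $S(V_f)\times V_{g'}$ by the first circle are $E$ and $E'$. So our isomorphism lifts to a unitary isomorphism of these bundles over $S(V_f)$ which commutes with the first circle. It also commutes with the second circle, which acts trivially on $S(V_f)$ and by scalar multiplication on $V_g$ and $V_{g'}$.

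\smallskip
(II) Suppose that $f$ is not a power. Lemma~\ref{lem:factors}(1), applied to the admissible pair $(f,gg')$, shows that $gg'$ has at most two distinct factors up to sign. Since $g'\neq\pm g$, there are exactly two, say $p$ and $q$, and we may write
\[
g=hq^k,\qquad g'=hp^k,
\]
where $k\ge1$ and $h$ is a monomial in $p,q$. As $f$ is coprime to $h$, it divides $p^k\pm q^k$ by \eqref{eq:congruence}. By Lemma~\ref{lem:binomial}, $k$ is even and, after adjusting signs,
\[
f=u_0u_1,\qquad p-q=\lambda u_0,\qquad p+q=\mu u_1
\]
with $\lambda,\mu>0$. These numbers are integers because $u_0$ and $u_1$ are primitive.

Let $\HH=\C\oplus\C\qj$ be the quaternions. For $w=(w_0,w_1)\in S(V_f)=S^3$, put
\[
\omega(w)=\frac{w_0^\lambda+w_1^\mu\,\qj}{|w_0^\lambda+w_1^\mu\,\qj|}\in\HH .
\]
Since $\qj\,t^{-q}=t^q\,\qj$, we have
\[
t^p\,(w_0^\lambda+w_1^\mu\,\qj)\,t^{-q}=t^{p-q}w_0^\lambda+t^{p+q}w_1^\mu\,\qj=(t^{u_0}w_0)^\lambda+(t^{u_1}w_1)^\mu\,\qj ,
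\]
so that $\omega(t\cdot w)\,t^q=t^p\,\omega(w)$. Regard $\C_q^{\oplus2}$ and $\C_p^{\oplus2}$ as $\HH$, with $t$ acting by left multiplication by $t^q$ and $t^p$, respectively. Then
\[
S(V_f)\times\C_q^{\oplus2}\longrightarrow S(V_f)\times\C_p^{\oplus2},\qquad (w,z)\longmapsto(w,\omega(w)z),
\]
is a smooth equivariant isomorphism which preserves lengths. The required map is the sum of $k/2$ copies of this one and the identity on the summands belonging to $h$.
\end{proof}

\begin{remark}
Let $n$ be odd and $a\in\{1,2\}$. Case (II) covers $f=y(ax+y)$, $g=x^{n+1}$ and $g'=(x+\frac2ay)^{n+1}$. It thereby replaces the involutions on connected sums of weighted projective spaces constructed in \cite[Section~3]{CP}.
\end{remark}

\section{Pairs generating the same ideal}\label{sec:ideal}

In this section we remove the assumption of a common member. The argument is purely algebraic.

\begin{proposition}\label{prop:ideal}
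If $(f,g)$ and $(f',g')$ are admissible and generate the same ideal $I$, then $Z(f,g)\cong_T Z(f',g')$.
\end{proposition}
\begin{proof}
The order of the members of a pair is immaterial. By Proposition~\ref{prop:common}, we may replace one member of a pair as long as the pair remains admissible and generates $I$. We are finished once the two pairs have a common member up to sign.

Let $I_d$ be the nonzero homogeneous part of $I$ of lowest degree. In either pair, the members of degree $d$ form a $\Z$-basis of $I_d$. If $I_d$ has rank one, the pairs have a common member up to sign. So assume that all four forms have degree $d$.

By Lemma~\ref{lem:factors}(2), we may assume that
\[
f=x^ay^b,\qquad f'=u^{a'}v^{b'}
\]
for bases $x,y$ and $u,v$ of $L$. Interchanging the two pairs if necessary, we may also assume that either $f$ is not a power, or both $f$ and $f'$ are powers. Write
\[
f'=\alpha f+\beta g .
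\]
The integers $\alpha$ and $\beta$ are coprime, since $f'$ belongs to a basis of $I_d$. If $\alpha\beta=0$, then $f'=\pm f$ or $f'=\pm g$. So let $\alpha\beta\ne0$.

\smallskip
(I) Suppose that $f$ is not a power, that is, $a,b\ge1$. Then every factor of $g$ is $\pm x\pm y$. Hence the coefficients of $x^d$ and $y^d$ in $f'$ both have absolute value $|\beta|$. Writing $u=r_1x+r_2y$ and $v=s_1x+s_2y$, we obtain
\begin{equation}\label{eq:ends}
|r_1|^{a'}|s_1|^{b'}=|r_2|^{a'}|s_2|^{b'}=|\beta|\ne0,\qquad r_1s_2-r_2s_1=\pm1 .
\end{equation}

Assume that $a',b'\ge1$, so that $r_1,r_2,s_1,s_2$ are all nonzero. If $|r_1|=|r_2|$, then $|s_1|=|s_2|$, and $r_1s_2-r_2s_1$ is even. If, say, $|r_1|>|r_2|$, then $|s_2|>|s_1|$, and $|r_1s_2|-|r_2s_1|\ge3$. Both conclusions contradict \eqref{eq:ends}.

Thus $f'$ is a power, say $f'=u^d$. Since $u$ is primitive, \eqref{eq:ends} gives $u=\pm x\pm y$ and $\beta=\pm1$. It follows that $(f,f')$ is admissible and generates $I$. This pair has a member in common with each of the given pairs, so we are done.

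\smallskip
(II) Suppose that $f=x^d$ and $f'=u^d$. As $\beta\ne0$, the forms $x$ and $u$ are independent. Now $g$ divides $u^d-\alpha x^d$, so $d=2$ by Lemma~\ref{lem:binomial}. We may write $g=(y+a_0x)(y+a_1x)$ and, after adding a multiple of $x$ to $y$, assume that $a_0+a_1\in\{0,1\}$. Modulo $f=x^2$, the form $g$ then equals $y^2$ or $y(y+x)$, and we replace $g$ by this form.

If $g=y^2$, then $u^2\in\langle x^2,y^2\rangle$ has no term in $xy$. Hence $u=\pm y$ and $f'=g$. If $g=y(y+x)$, then $g$ is a monomial in the basis $y,y+x$ and is not a power. So case (I) applies with the roles of $f$ and $g$ interchanged.
\end{proof}

\section{Proofs of Theorems~\ref{thm:toric} and~\ref{thm:quasitoric}}\label{sec:proofs}

Let $(f,g)$ and $(f',g')$ be admissible, and put $M=M(f,g)$ and $M'=M(f',g')$. Let $\kappa$ and $\kappa'$ be the maps of Lemma~\ref{lem:cohomology}, and let $\varphi\colon H^\ast(M)\to H^\ast(M')$ be a graded ring isomorphism. We show that $\varphi$ is induced by a diffeomorphism.

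All the relations have degree at least two, so $\kappa$ and $\kappa'$ identify $L$ with $H^2(M)$ and $H^2(M')$. Hence there is an automorphism $\theta$ of $L$ whose extension to $R$ satisfies $\varphi\kappa=\kappa'\theta$. Let $\vartheta$ be the automorphism of $T$ with $\theta(u)=u\circ\vartheta$ for all $u\in L$. Letting $T$ act through $\vartheta$ turns $\C_u$ into $\C_{\theta(u)}$ and $Z(f,g)$ into $Z(\theta(f),\theta(g))$. This leaves $M$ unchanged and replaces $\kappa$ by $\kappa\theta^{-1}$. We may therefore assume that
\[
\varphi\kappa=\kappa' .
\]

Comparing kernels, we find that $\langle f,g\rangle=\langle f',g'\rangle$. Proposition~\ref{prop:ideal} gives an equivariant diffeomorphism $Z(f',g')\to Z(f,g)$, which descends to a diffeomorphism $F\colon M'\to M$. By equivariance, $F$ pulls back the line bundle associated with each $u\in L$ to the line bundle associated with the same $u$. Thus $F^\ast\kappa=\kappa'=\varphi\kappa$. Since $\kappa$ is surjective, $F^\ast=\varphi$.

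Theorem~\ref{thm:toric} now follows from (A), and Theorem~\ref{thm:quasitoric} follows from (B). \qed

\begin{remark}
The proof gives slightly more than Theorem~\ref{thm:quasitoric}. If the quasitoric manifolds carry their smooth structures as quotients of products of spheres, then $F$ is a diffeomorphism.
\end{remark}

\end{document}
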